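\documentclass[12pt, leqno, oneside]{amsart}
\usepackage{geometry,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\aut{\operatorname{Aut}}
\def\re{\operatorname{Re}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\la{\langle}
\def\ra{\rangle}

\title[Proper maps]{Proper holomorphic mappings between Reinhardt domains in $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all proper holomorphic maps between Reinhardt domains in $\C^n$ whose envelopes of holomorphy have no affine line in their logarithmic images, and all pairs of such domains admitting a proper map. We also prove that biholomorphic pseudoconvex Reinhardt domains in $\C^n$ are always algebraically equivalent.
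\end{abstract}

\maketitle

\section{Introduction}

For $\ell\in\R^n$ we write $|z^\ell|=|z_1|^{\ell_1}\cdots|z_n|^{\ell_n}$. The standard basis of $\R^n$ is $e_1,\dots,e_n$, the pairing $\la\cdot,\cdot\ra$ is bilinear, $\D$ is the unit disc, and $\T^n$ is the group of coordinatewise rotations. Discs and annuli are centred at $0$, and their radii are finite and positive. A holomorphic map is \emph{elementary} if it has the form $(c_1z^{A^1},\dots,c_nz^{A^n})$, where $c_i\in\C_*$ and $A^i$ are the rows of an integer matrix $A$. A \emph{power map} is a map $(z_1^{q_1},\dots,z_n^{q_n})$ with positive integers $q_j$.

Our purpose is to classify, in every dimension, the proper holomorphic maps between Reinhardt domains whose envelopes of holomorphy have no line in their logarithmic images. The class includes all bounded Reinhardt domains and many non-hyperbolic ones. Neither pseudoconvexity nor boundary regularity is assumed.

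Biholomorphic maps were described by Sunada \cite{su} and Shimizu \cite{sh1} for bounded domains, and by Kruzhilin \cite{kr} for hyperbolic ones. For non-hyperbolic domains the equivalence problem has been treated in $\C^2$ \cite{sol} and for special classes in $\C^n$ \cite{sh2}.

For proper maps the general results are two-dimensional. After the work \cite{bp,ls} on complete domains, Isaev and Kruzhilin \cite{ik} studied all bounded Reinhardt domains in $\C^2$; see also \cite{kr2}. Kosi\'nski \cite{ko2} dealt with non-hyperbolic domains in $\C^2$, and the domains over a strip or a half-plane were considered in \cite{ez,ko1}. In higher dimensions there are results for domains disjoint from the coordinate hyperplanes \cite{ba}, for pseudoellipsoids \cite{ds}, and for self-maps of complete domains with $C^2$ boundary \cite{ber}. We know of no earlier classification for $n\ge3$, even for bounded complete domains.

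Our proof starts from the boundary extension method of Bell \cite{bell} and Barrett \cite{ba}. As in Berteloot's paper \cite{ber}, we pull back the rotation vector fields of the target. Fourier decomposition of vector fields and conjugacy of maximal tori are taken from the theory of automorphisms \cite{su,kr,sh1}. The new step is a reflection argument which locates the poles of these fields for an arbitrary convex logarithmic image. It replaces the analysis of real hypersurfaces used in \cite{ik}.

\section{Preliminaries and statement of results}

Let $V_j=\{z_j=0\}$ and $M=\bigcup_jV_j$. For a Reinhardt domain $D\subset\C^n$ with envelope of holomorphy $\widehat D$ we put
$$D_*=D\setminus M,\qquad J(D)=\{j:D\cap V_j\ne\emptyset\}=J(\widehat D).$$
As in \cite{ko2}, $t(D)=\#J(D)$, and $d(D)$ is the largest dimension of an affine subspace contained in $\log\widehat D$.

\begin{theorem}\label{main}
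Let $D,G\subset\C^n$ be Reinhardt domains with $d(D)=0$, and let $f:D\to G$ be a proper holomorphic map. Then there are discs or annuli $\Delta_1,\dots,\Delta_m$, $0\le m\le n$, a Reinhardt domain $D'\subset\C^{n-m}$, and an elementary finite unbranched covering
$$\pi:\Delta_1\times\dots\times\Delta_m\times D'\to D,$$
equal to the identity if $m=0$, such that
\begin{equation}\label{form}
f\circ\pi=\varphi\circ\bigl(\psi_1\times\dots\times\psi_m\times(\Phi\circ g)\bigr).
\end{equation}
Here
\begin{enumerate}[(i)]
\item $\psi_j:\Delta_j\to\D$ is proper and has a zero different from $0$;
\item $g$ is a power map and $\Phi$ is an automorphism of the Reinhardt domain $E=g(D')$;
\item $\varphi:\D^m\times E\to G$ is elementary and proper.
\end{enumerate}
Conversely, every such composition which is invariant under the deck group of $\pi$ defines a proper map $D\to G$.
\end{theorem}

All the factors are explicit. If $\Delta_j$ is a disc, then $\psi_j$ is a rescaled finite Blaschke product. The proof places $\Phi$ in the identity component of the automorphism group of a hyperbolic Reinhardt domain containing $E_*$. By \cite{kr} (see also \cite{ikr}), after an elementary change of coordinates the variables therefore split into blocks of three kinds, on which $\Phi$ acts by
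\begin{gather*}
z^i\mapsto\frac{A_iz^i+b_i}{c_iz^i+d_i},\qquad z^j\mapsto B_jz^j+a_j,\\
z^k\mapsto C_kz^k\prod_i(c_iz^i+d_i)^{-2\alpha_{ik}}\prod_j\exp\bigl(-\beta_{jk}(2\la\bar a_j,B_jz^j\ra+|a_j|^2)\bigr).
\end{gather*}
The first maps are automorphisms of balls, $B_j$ and $C_k$ are unitary, and $\alpha_{ik},\beta_{jk}$ are real. We shall not use these formulas in the proofs.

The pairs of domains are described as follows.

\begin{theorem}\label{pairs}
Let $D,G\subset\C^n$ be Reinhardt domains with $d(D)=0$, and let $m=t(G)-t(D)$. A proper holomorphic map $D\to G$ exists if and only if $m\ge0$ and there are annuli $\Delta_1,\dots,\Delta_m$, a Reinhardt domain $D'$, an elementary unbranched covering $\pi:\Delta_1\times\dots\times\Delta_m\times D'\to D$, and an elementary proper map $\D^m\times D'\to G$ invariant under the deck group of $\pi$.

In particular, if $t(D)=t(G)$, a proper map exists if and only if an elementary one does.
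\end{theorem}

\begin{corollary}\label{self}
A bounded complete Reinhardt domain in $\C^n$ has a proper holomorphic self-map which is not an automorphism if and only if, up to a permutation of variables, it is the product of a disc and a Reinhardt domain in $\C^{n-1}$.
\end{corollary}

This extends the results of \cite{bp} ($n=2$) and \cite{ber} ($C^2$ boundary).

\begin{remark}
Theorem~\ref{main} also sharpens the two-dimensional results, which we quote from their arXiv versions.

(a) Scenario (ii) of \cite[Theorem 3]{ko2} is the case $m=0$, with $\Phi$ having a block of the second kind. Scenario (i) there never occurs. It concerns maps $(\mu_1z^kB(Cz^pw^q),\mu_2w^l)$, $p,q>0$, on domains with envelope $\{C|z|^p|w|^q<1,\ |w|<R\}$. Let $a\ne0$ be a zero of $B$. Along the curve $Cz^pw^q=a$ we have $z\to\infty$ as $w\to0$, while the image tends to the origin. So the map is not proper on the envelope, nor, by Kerner's theorem recalled below, on the domain.

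(b) Annuli cannot be omitted. An annulus $\Delta$ admits a proper map $\psi$ onto $\D$, and $\psi\times\mathrm{id}:\Delta\times\D\to\D^2$ is proper, although no elementary proper map exists. Such maps have to be added to \cite[Theorem 0.1]{ik}. They are exceptions to \cite[Corollary 0.2]{ik} and to the invariance of $t$ in \cite[Theorem 1]{ko2}. We use none of these statements.
\end{remark}

In Section~\ref{lines} we show that Theorems~\ref{main} and~\ref{pairs} fail for every positive value of $d$. The following result needs no restriction on $d$.

\begin{theorem}\label{equiv}
Let $D,G\subset\C^n$ be Reinhardt domains. If there is a proper holomorphic map $D\to G$, then $d(D)=d(G)$. If $D$ and $G$ are pseudoconvex and biholomorphic, then there is an elementary biholomorphism $D\to G$.
\end{theorem}

We recall some standard facts \cite{jp1,jp2}. Let $D$ be a pseudoconvex Reinhardt domain. Then $\Omega=\log D$ is convex, and $D$ is determined by $\Omega$ and $J(D)$. For $j\in J(D)$, decreasing $|z_j|$ keeps a point in $D$, so $-e_j$ is a recession direction of $\Omega$. The sets $D\cap V_j$, $j\in J(D)$, are connected and have a common point. If $\ell$ is bounded above on $\Omega$, then $\ell_j\geq0$ for $j\in J(D)$, and $|z^\ell|$ is bounded, continuous and plurisubharmonic on $D$.

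By Kerner's theorem \cite{ker}, a proper map $f:D\to G$ extends to a proper map $\hat f:\widehat D\to\widehat G$. Moreover,
\begin{equation}\label{sat}
\hat f^{-1}(G)=D.
\end{equation}
Indeed, each linear function satisfies on $D$, hence on $\widehat D$, a monic equation of degree $\deg f$ over $\mathcal O(G)=\mathcal O(\widehat G)$. So $\deg\hat f=\deg f$ and $D$ is dense in $\hat f^{-1}(G)$. It is also closed there, by properness.

Proper maps are finite, open and surjective, and they send irreducible hypersurfaces onto irreducible hypersurfaces. Hence the matrix of an elementary proper map $D\to G$ is non-singular and maps the rays $\R_+e_j$, $j\in J(D)$, bijectively onto the rays $\R_+e_i$, $i\in J(G)$. In particular, such a map exists only if $t(D)=t(G)$.

Finally, a function meromorphic on a tube with connected base extends meromorphically to the convex hull of the tube. This follows from Bochner's theorem and the equality of envelopes of holomorphy and meromorphy \cite{jp1}.

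\section{Proofs}

Until the proof of Theorem~\ref{main}, $f:D\to G$ is a proper holomorphic map of \emph{pseudoconvex} Reinhardt domains, $\Omega=\log D$ and $\Omega'=\log G$. We use the coordinates $z=e^\zeta$ on the tube $T_\Omega=\Omega+i\R^n$. A vector field $\sum X^kz_k\partial/\partial z_k$ is identified with the vector $(X^1,\dots,X^n)$.

The map $F(\zeta)=\log f(e^\zeta)$ is multivalued. Its real part is single-valued, and its derivative $F'$ is a $2\pi i\Z^n$-periodic meromorphic matrix whose poles correspond to $f^{-1}(M)$. The pull-backs of the rotation fields of $G$ form a commutative real Lie algebra of meromorphic vector fields,
$$\fa(f)=\{X_b=i(F')^{-1}b:\ b\in\R^n\}.$$

\begin{lemma}\label{leaves}
Let $L,L'$ be the spaces of directions of lines contained in $\Omega,\Omega'$. Then $F'(\zeta)L_\C=L'_\C$ wherever $F'$ is holomorphic and invertible. In particular, $d(D)=d(G)$.
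\end{lemma}

\begin{proof}
The vectors $\ell$ bounded above on $\Omega'$ span $L'^\perp$. For such $\ell$ and $v\in L_\C$, the function $\lambda\mapsto|f(e^{\zeta+\lambda v})^\ell|$ is bounded and subharmonic on $\C$, hence constant. Thus $\la\ell,F'v\ra=0$, and $F'L_\C\subset L'_\C$.

Now let $\ell$ be bounded above on $\Omega$, and let $v\in L'_\C$. The function $w\mapsto\sum_{f(z)=w}|z^\ell|$, with multiplicities, is bounded and plurisubharmonic. So it is constant on the curves $\lambda\mapsto we^{\lambda v}$. For generic $w$, its Laplacian in $\lambda$ is a sum of positive multiples of the numbers $|\la\ell,F'(\zeta)^{-1}v\ra|^2$, taken over the fibre of $w$. Hence these numbers vanish.
\end{proof}

For the rest of this section $d(D)=d(G)=0$. For an open convex set $\Omega$ without lines, let $\Omega_\varepsilon$ be its $\varepsilon$-neighbourhood and $h$ its support function. Let $C(\Omega)$ be the interior of $\{h<\infty\}$. This is a non-empty open cone. For $\ell\in C(\Omega)$ the supremum $h(\ell)$ is attained on $\overline\Omega$, and it is attained at $\nabla h(\ell)$ when $h$ is differentiable at $\ell$.

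The next lemma is the argument of Bell and Barrett, in a form valid for unbounded domains.

\begin{lemma}\label{ext}
The map $f(e^\zeta)$ extends meromorphically to $T_{\Omega_\varepsilon}$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $u=\det f'$ and $\mathbf 1=(1,\dots,1)$. Fix a continuous rotation-invariant function $\chi\ge0$, $\chi\not\equiv0$, with compact support in $G_*$. If $\beta\in\Z^n$ and $\beta+\mathbf 1\in C(\Omega')$, then $w^\beta$ belongs to the Bergman space $A^2(G)$. By orthogonality of monomials there is a constant $c$ with $\int_Gw^\beta\bar p=c\int_G\chi w^\beta\bar p$ for all $p\in A^2(G)$.

For $z^\alpha\in A^2(D)$ take $p(w)=\sum_{f(z)=w}z^\alpha/u(z)$. This function is square integrable off the critical values, so it extends to an element of $A^2(G)$. A change of variables gives
$$\int_Duf^\beta\,\overline{z^\alpha}=c\int_D(\chi\circ f)\,uf^\beta\,\overline{z^\alpha}.$$
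The support of $\chi\circ f$ is compact in $D$. By the maximum principle there is a finite set $K\subset\Omega$ such that every monomial $z^\alpha$ holomorphic on $D$ is bounded on this support by $\max_{\xi\in K}e^{\la\alpha,\xi\ra}$. So the Laurent coefficients $b_\alpha$ of $uf^\beta\in A^2(D)$ satisfy
$$|b_\alpha|\le C\max_{\xi\in K}e^{\la\alpha,\xi\ra}/\|z^\alpha\|^2.$$

Let $2\varepsilon=\operatorname{dist}(K,\partial\Omega)$ and $r=\varepsilon/2$. For $x\in\Omega_\varepsilon$ and $\xi\in K$, the ball with centre $(x+\xi)/2$ and radius $r$ lies in $\Omega$. Integrating over it gives $\|z^\alpha\|^2\ge c(x)e^{\la\alpha,x+\xi\ra+r|\alpha|}$, with $c(x)>0$ locally uniform in $x$ and independent of $\alpha$. Hence the Laurent series of $uf^\beta$ converges over $\Omega_\varepsilon$.

Choose $\beta$ so that $\beta+\mathbf1$ and all $\beta+e_j+\mathbf1$ lie in $C(\Omega')$. Then $f_j=uf^{\beta+e_j}/(uf^\beta)$ is meromorphic over $\Omega_\varepsilon$.
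\end{proof}

A \emph{normal pair} $(x,\ell)$ consists of a point $x\in\partial\Omega$ and a vector $\ell\ne0$ with $\la\ell,x\ra=h(\ell)$. A meromorphic vector field $X$ on some $T_{\Omega_\varepsilon}$ is \emph{tangent} if, for every normal pair,
$$\re\la\ell,X\ra=0\quad\text{on }x+i\R^n\text{, off the poles of }X.$$
We shall use repeatedly that open subsets of $x+i\R^n$ are uniqueness sets for holomorphic functions.

\begin{lemma}\label{tan}
If $\re\zeta\in\partial\Omega$ and $F'$ is holomorphic and invertible at $\zeta$, then $\re F(\zeta)\in\partial\Omega'$. All fields in $\fa(f)$ are tangent.
\end{lemma}

\begin{proof}
The first claim follows from properness. Let a branch of $F$ map a neighbourhood $N$ of $\zeta$ biholomorphically onto a ball $N'$. By the first claim, $F(N\cap T_\Omega)$ is open and closed in the convex set $N'\cap T_{\Omega'}$. So these two sets are equal.

The curve $\theta\mapsto F^{-1}(F(\zeta)+i\theta b)$ therefore stays in $\overline{T_\Omega}$ for small real $\theta$. For a normal pair $(\re\zeta,\ell)$, the function $\re\la\ell,\cdot\ra$ has a maximum along this curve at $\theta=0$. Thus $\re\la\ell,X_b(\zeta)\ra=0$. Such points $\zeta$ are dense in $x+i\R^n$ for every $x\in\partial\Omega$.
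\end{proof}

We say that $\Omega$ \emph{splits} if $\Omega=Iv+\Omega_1$, where $I$ is an interval and $\Omega_1$ lies in a hyperplane through $0$ complementary to $v$. Splitting off intervals as long as possible, we fix a decomposition
\begin{equation}\label{dec}
\R^n=\R v_1\oplus\dots\oplus\R v_k\oplus W_0,\qquad\Omega=I_1v_1+\dots+I_kv_k+\Omega_0,
\end{equation}
in which $\Omega_0\subset W_0$ does not split. We allow $k=0$ or $W_0=0$. Accordingly we write $\zeta=\sum\lambda_jv_j+\lambda_0$.

For $v\in W_0\setminus\{0\}$, let $\Sigma_v\subset\partial\Omega_0$ be the set of upper endpoints of the chords of $\Omega_0$ with direction $v$. It is either empty or the graph of a concave function over the projection of $\Omega_0$ along $v$. So it is connected, and $\la\ell,v\ra>0$ for all normals $\ell$ at its points. At least one of $\Sigma_v,\Sigma_{-v}$ is non-empty. We note that
\begin{equation}\label{star}
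\Sigma_v\text{ and }\Sigma_{-v}\text{ cannot both lie in translates of one subspace }W\subsetneq W_0.
\end{equation}
Otherwise $W$ would be a hyperplane complementary to $v$, and $\Omega_0$ would split.

\begin{lemma}\label{fields}
Every tangent field $X$ extends meromorphically to $\C^n$ and has the form
$$X=\sum_{j=1}^kX_j(\lambda_j)v_j+X_0(\lambda_0).$$
The summands are tangent for the respective factors of $\Omega$, and $X_0$ is an entire vector field on $(W_0)_\C$.
\end{lemma}

\begin{proof}
Put $r_x(\zeta)=2x-\bar\zeta$. For a normal pair $(x,\ell)$, tangency gives
\begin{equation}\label{refl}
\la\ell,X(\zeta)\ra=-\overline{\la\ell,X(r_x\zeta)\ra}
\end{equation}
on $x+i\R^n$, hence near this set.

\emph{Continuation.} By the extension theorem for tubes, there is a largest open convex set $U\supset\Omega_\varepsilon$ over which $X$ continues meromorphically. Let $U_\ell\supset U$ be the corresponding set for $\la\ell,X\ra$. By \eqref{refl} and maximality, $U_\ell=2x-U_\ell$ for every normal pair $(x,\ell)$.

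For each rational point $p\notin U$, the $\ell$ with $p\in U_\ell$ form a proper linear subspace. Hence $U_\ell=U$ for $\ell$ in a dense subset of $C(\Omega)$. Let $S$ be the set of boundary points having one of these $\ell$ as a normal. Then $U$ is symmetric about every point of $S$. So $U$ contains lines in all directions of $S-S$ and of the recession cone $\mathcal R$ of $\Omega$.

The support function of $S+\mathcal R$ agrees with $h$ on a dense subset of $C(\Omega)$, and both are infinite off $\overline{C(\Omega)}$. Therefore $\overline\Omega$ is the closed convex hull of $S+\mathcal R$. It follows that $S-S$ and $\mathcal R$ span $\R^n$, so $U=\R^n$.

\emph{Splitting.} Suppose that $\Omega=I\times\Omega_1$, and write $\zeta=(\lambda,\zeta')$ and $X=(X_1,X')$. If $c$ is an endpoint of $I$, then $\re X_1=0$ for $\re\lambda=c$ and $\re\zeta'\in\Omega_1$. So $\partial X_1/\partial\zeta'$ vanishes there, hence everywhere.

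If $(x',\ell')$ is a normal pair of $\Omega_1$, then $\re\la\ell',X'\ra=0$ for $\re\lambda\in I$ and $\re\zeta'=x'$. So $\la\ell',\partial X'/\partial\lambda\ra\equiv0$. These $\ell'$ span the dual space, so $X'$ does not depend on $\lambda$. Induction gives the asserted form of $X$.

\emph{Poles.} Suppose that $Q$ is an irreducible component of the polar set $\Pi$ of $X_0$. The real covectors $\ell$ for which $\la\ell,X_0\ra$ has no pole along $Q$ form a proper subspace. Choose $v\ne0$ in $W_0$ annihilated by all of them. By \eqref{refl}, $r_xQ$ is a component of $\Pi$ for every $x\in\Sigma_{\pm v}$.

Given $x_0\in\Sigma_{\pm v}$, choose $\zeta\in Q$ such that $r_{x_0}\zeta$ is a regular point of $\Pi$. For $x\in\Sigma_{\pm v}$ near $x_0$, the component $r_xQ$ passes close to $r_{x_0}\zeta$, so it equals $r_{x_0}Q$. By connectedness, $r_xQ$ is constant on $\Sigma_v$ and on $\Sigma_{-v}$. Thus $Q+2(x-x')=Q$ whenever $x,x'$ lie in the same one of these sets.

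Let $W$ be the identity component of the closed group of real translations preserving $Q$. Each of $\Sigma_{\pm v}$ lies in a translate of $W$. Also $W\ne W_0$, since $Q$ is invariant under $W_\C$. This contradicts \eqref{star}.
\end{proof}

Call a non-zero real covector $\alpha$ on $W_0$ a \emph{root} if there are $a,b\in(W_0)_\C$, not both zero, such that
\begin{equation}\label{root}
\la\ell,a\ra e^{\la\alpha,x\ra}+\la\ell,b\ra e^{-\la\alpha,x\ra}=0\quad\text{for all normal pairs }(x,\ell)\text{ of }\Omega_0.
\end{equation}

\begin{lemma}\label{roots}
Suppose that \eqref{root} holds with $\alpha\neq0$ and with $a$ a non-zero multiple of a real vector $\rho$. Then $\la\beta,\rho\ra\in\{0,\pm\la\alpha,\rho\ra\}$ for every root $\beta$.
\end{lemma}

\begin{proof}
Multiplying by a scalar and taking real parts, we may assume that $a=\rho$ and that $b$ is real. Likewise $\beta$ has a non-zero real pair $(a',b')$.

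The vectors $a,b$ are linearly independent. Indeed, if both were multiples of some $v$, then \eqref{root} would make $\la\alpha,x\ra$ constant on $\Sigma_v\cup\Sigma_{-v}$, contrary to \eqref{star}. The same holds for $a',b'$.

Let $h$ be the support function of $\Omega_0$. Taking $x=\nabla h(\ell)$, we obtain
$$2\partial_\alpha h=\log\left|\frac{\la\ell,b\ra}{\la\ell,a\ra}\right|,\qquad2\partial_\beta h=\log\left|\frac{\la\ell,b'\ra}{\la\ell,a'\ra}\right|$$
almost everywhere on $C(\Omega_0)$. Since $h$ is locally Lipschitz, these are its distributional derivatives. Equality of mixed derivatives, on an open set where the four linear forms do not vanish, gives the identity of rational functions
$$\frac{\la\beta,b\ra}{\la\ell,b\ra}-\frac{\la\beta,a\ra}{\la\ell,a\ra}=\frac{\la\alpha,b'\ra}{\la\ell,b'\ra}-\frac{\la\alpha,a'\ra}{\la\ell,a'\ra}.$$
Compare the poles along $\la\ell,a\ra=0$. At most one of $a',b'$ is parallel to $a$, and the corresponding fraction equals $\la\alpha,a\ra/\la\ell,a\ra$. The assertion follows.
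\end{proof}

\begin{lemma}\label{split}
The algebra $\fa(f)$ is the direct sum of its projections to the factors of \eqref{dec}. There is a decomposition $\R^n=\R v_1'\oplus\dots\oplus\R v_k'\oplus W_0'$ such that
$$F=\sum_{j=1}^kF_j(\lambda_j)v_j'+F_0(\lambda_0),\qquad\Omega'=I_1'v_1'+\dots+I_k'v_k'+\Omega_0'.$$
Here $F_0$ takes values in $(W_0')_\C$, and $I_j'$, $\Omega_0'$ are the sets of values of $\re F_j$, $\re F_0$ on the tubes over $I_j$, $\Omega_0$, off the poles.
\end{lemma}

\begin{proof}
By Lemmas~\ref{tan} and~\ref{fields}, the projection $\fa_j$ of $\fa(f)$ to a factor of dimension $n_j$ is a commutative algebra of tangent fields. It contains a complex frame at generic points. A field commuting with a commuting frame is a constant linear combination of its members. So the complex span of $\fa_j$ has dimension $n_j$.

If $Y$ and $iY$ are both tangent, then $\la\ell,Y\ra\equiv0$ for all normals $\ell$, so $Y=0$. Hence $\dim_\R\fa_j=n_j$. Counting dimensions gives $\fa(f)=\bigoplus\fa_j$.

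The subspaces $\{b:X_b\in\fa_j\}$ give the decomposition of the target. With respect to it $F'$ is block diagonal, and each block depends only on its own variable. Finally, $\log|f|$ maps $D_*\setminus f^{-1}(M)$ onto $\Omega'$, because no torus in $G_*$ lies in the hypersurface $f(D\cap M)$. This gives the form of $\Omega'$.
\end{proof}

We first treat the case in which the one-dimensional components are affine.

\begin{proposition}\label{linear}
Suppose that $F_1',\dots,F_k'$ are constant. Then $f=f^\flat\circ g$, where $g$ is a power map and $f^\flat:E=g(D)\to G$ is proper. One may take $q_j=1$ whenever $f(D\cap V_j)\subset M$. The fields of $\fa(f^\flat)$ are holomorphic and complete on $E$. The group $H$ generated by their flows and by $\T^n$ contains an element $\Phi$ such that $f^\flat\circ\Phi^{-1}$ is elementary.
\end{proposition}

\begin{proof}
By Lemma~\ref{fields}, each $X\in\fa(f)$ is holomorphic on $\C_*^n$, say $X=\sum a_\alpha z^\alpha$. Its non-constant terms come from $X_0$. Comparing Fourier coefficients in the tangency condition, we see that each $\alpha\ne0$ with $a_\alpha\ne0$ is a root, with the pair $(a_\alpha,\bar a_{-\alpha})$. We now examine a generic point of $D\cap V_j$, where $j\in J(D)$.

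Suppose that $f(D\cap V_j)\subset V_i$ for some $i$. Near our point, $f_i$ is a positive power of $z_j$ times a unit, and the other components are units. So $F'$ is holomorphic there. On $V_j$ its $j$-th column is a non-zero multiple of $e_i$. The complementary minor is the logarithmic Jacobian of the finite map $D\cap V_j\to V_i$, which is generically non-zero. Hence the fields of $\fa(f)$ are holomorphic at our point. We put $q_j=1$ in this case, and also for $j\notin J(D)$.

Suppose now that $f(D\cap V_j)\not\subset M$. In suitable local coordinates $f=(\sigma^q,\sigma')$, where $\sigma$ is $z_j$ times a unit. Put $q_j=q$. Each $X\in\fa(f)$ has the form $A\sigma^{1-q}\partial_\sigma+B\partial_{\sigma'}$, with $A,B$ holomorphic. The rotation fields span the tangent space off $M$, so $A\ne0$ at our point for some $X$.

For this $X$, the component $X^j$ has a pole of order exactly $q$ along $V_j$. The other components have poles of order at most $q-1$. So there is a root $\alpha$ with $\alpha_j=-q$ for which $a_\alpha$ is a non-zero multiple of $e_j$. By Lemma~\ref{roots}, $\beta_j\in\{0,\pm q\}$ for every exponent $\beta$ occurring in a field of $\fa(f)$.

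It follows that $F'$ is invariant under the rotation $\theta$ which multiplies $z_j$ by $e^{2\pi i/q}$. Thus $f\circ\theta=cf$ componentwise, with a constant $c\in\C_*^n$. Since $\theta$ fixes $V_j$ pointwise and $f(D\cap V_j)\not\subset M$, we get $f\circ\theta=f$.

Consequently $f=f^\flat\circ g$, and $f^\flat$ is unramified at generic points of the hyperplanes of the second kind. So the fields of $\fa(f^\flat)$ are holomorphic on $E_*$ and at generic points of $E\cap M$, hence on $E$. They are complete, since $f^\flat$ is proper and sends their trajectories to orbits of rotations. We obtain an action of $\R^n$ on $E$. The subgroup $2\pi\Z^n$ acts through the finite group of automorphisms $\gamma$ with $f^\flat\circ\gamma=f^\flat$. So the flows form a compact torus $T'$.

The cone $C(\log E)$ contains a basis of $\Z^n$. The corresponding monomials are bounded on $E$, and they separate each point of $E_*$ from every other point of $E$. Therefore the Reinhardt domain
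$$E^{h}=\bigcup_{\gamma\in\aut E}\gamma(E_*)$$
is hyperbolic, and $\aut(E^h)$ is a Lie group \cite{kob}. The tori $\T^n$ and $T'$ generate a connected Lie subgroup $H$ of it.

Maximal compact tori of a connected Lie group are conjugate. So $\Phi T'\Phi^{-1}$ commutes with $\T^n$ for some $\Phi\in H$. The fields of $\fa(f^\flat\circ\Phi^{-1})$ are then constant in logarithmic coordinates. Thus $f^\flat\circ\Phi^{-1}$ has constant logarithmic derivative. Being single-valued, it is elementary.
\end{proof}

\begin{lemma}\label{nonlin}
Suppose that $F_j'$ is not constant for some $j\ge1$. Write $\lambda_j=\la\alpha,\zeta\ra$. After rescaling $v=v_j$ and $v'=v_j'$, the following hold.
\begin{enumerate}[(a)]
\item $v'=e_i$ for some $i\in J(G)$, and $I_j'=(-\infty,c')$.
\item $\re F_j$ has a logarithmic pole over $I_j$ and equals $c'$ over the endpoints of $I_j$.
\item $v$ is a primitive integer vector and $\alpha$ is rational.
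\item Each $e_l$, $l\in J(D)$, either equals $v$ or lies in $\ker\alpha$. The interval $I_j$ is unbounded if and only if $v=e_l$ for some $l\in J(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F_j'$ has the periods $2\pi i\la\alpha,\Z^n\ra$, so this group is discrete. Hence $\alpha$ is a multiple of a primitive integer vector $\mu$. Choose the signs so that $\mu$ is bounded above on $\Omega$ and $\la\mu,v\ra>0$. Then $u=\re F_j$ is a function of $s=z^\mu$ on an annulus or a punctured disc $R$.

By Lemma~\ref{ext}, $u$ is harmonic on $R$ and across its boundary circles, apart from isolated logarithmic poles. Apply Lemma~\ref{tan} with the other variables generic and interior. We find that $u$ takes its values in $\partial I_j'$ at all but finitely many points of these circles. So $u$ has no poles on the circles, and on each of them it is constantly equal to an endpoint of $I_j'$.

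Suppose that $u$ has no pole in $R$. Then $u=a+b\log|s|$. For an annulus this is uniqueness in the Dirichlet problem. For a punctured disc it is B\^ocher's theorem, since $u$ minus its boundary value has constant sign. But then $F_j'$ is constant. So $u$ has a pole $s_0\in R$.

Let $Y$ be a component of the smooth hypersurface $\{z\in D:z^\mu=s_0\}$. The vector of vanishing orders of $f_1,\dots,f_n$ along $Y$ is a non-zero multiple of $v'$. Since $f$ is finite, only one component $f_i$ vanishes on $Y$, and $f(Y)=G\cap V_i$. So we may take $v'=e_i$. As $-e_i$ is a recession direction of $\Omega'$, statements (a) and (b) follow.

Let $\alpha'$ be the coordinate dual to $v'$. It is bounded above on $\Omega'$, and $|f^{\alpha'}|=e^{u(z^\mu)}$. We claim that
\begin{equation}\label{flat}
\alpha'_l=0\quad\text{for }l\in J(G)\setminus\{i\}.
\end{equation}
Since $V_l$ meets $G\cap V_i$, the function $f_l$ vanishes at some point of $Y$. Near that point, $|f^{\alpha'}|$ vanishes only on $Y$. If $\alpha_l'>0$, the zero set of $f_l$ would coincide locally with $Y$. This was excluded above, so \eqref{flat} holds.

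The components $f_l$, $l\ne i$, are constant along the direction $v$. Their common level sets have dimension at most one, because $f$ is finite. Such a set contains the closure of the curve $\{ze^{i\theta v}:\theta\in\R\}$ through any of its points $z\in D_*$. This closure is a totally real torus, so it is a circle. Thus $v$ is a rational direction, which gives (c).

Let $l\in J(D)$ and $\alpha_l\ne0$. Then $\alpha_l>0$ and $I_j$ is unbounded below. For $x\in\Omega$ and $r\in\R$, we have $x+rv-Ne_l\in\Omega$ for all large $N$. Hence $D$ contains the entire curve $\lambda\mapsto ze^{\lambda v}$ through each generic point $z\in D\cap V_l$. On this curve all components of $f$ other than $f_i$ are constant. By \eqref{flat}, $f_i$ is bounded on it, so it is constant too. Since $f$ is finite, the curve is constant, which means that $v=e_l$.

Finally, let $I_j$ be unbounded. The negative subharmonic function $u-c'$ extends across $s=0$, so it is bounded away from zero near $0$. For generic $z\in D_*$, the map $f$ therefore sends the curve $\tau\mapsto(z_1\tau^{v^1},\dots,z_n\tau^{v^n})$, $\tau\to0$, into a compact subset of $G$. Here $v^l$ are the entries of $v$. By properness the curve stays in a compact subset of $D$. So $v$ is a non-negative combination of the vectors $e_l$, $l\in J(D)$. One of them has $\alpha_l>0$, and it equals $v$ by the previous paragraph.
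\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The converse statement is clear. By Kerner's theorem and Lemma~\ref{leaves}, $d(G)=0$.

\emph{The pseudoconvex case.} Number the factors so that $F_j'$ is non-constant exactly for $1\leq j\le m$. If $m=0$, apply Proposition~\ref{linear}. Otherwise normalize $v_j$ and $v_j'$, $j\le m$, by Lemma~\ref{nonlin}. After a permutation of the target variables, $v_j'=e_j$.

The subspace $W=\{\lambda_1=\dots=\lambda_m=0\}$ is rational. It contains every $e_l$, $l\in J(D)$, which is not among $v_1,\dots,v_m$. Extend these $e_l$ to a basis of the lattice $W\cap\Z^n$. Let $\pi$ be the monomial map whose matrix has as columns $v_1,\dots,v_m$, followed by this basis.

All $e_l$, $l\in J(D)$, occur among the columns. So $\pi$ is a finite unbranched covering of $\{z:z_l\ne0\text{ for }l\notin J(D)\}$ by a space of the same kind. Its deck group $\Gamma$ lies in $\T^n$. By \eqref{dec} and Lemma~\ref{nonlin}(d),
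$$\pi^{-1}(D)=\Delta_1\times\dots\times\Delta_m\times D',$$
where $\Delta_j$ is a disc if $I_j$ is unbounded and an annulus otherwise.

Write $\tau=(\tau_1,\dots,\tau_m,\tau')$. Lemma~\ref{split} gives
$$f(\pi(\tau))=\bigl(\psi_1(\tau_1)u_1(\tau'),\dots,\psi_m(\tau_m)u_m(\tau'),\tilde f(\tau')\bigr),\qquad\psi_j=e^{F_j-c_j'}.$$
All these functions are single-valued and holomorphic, as one sees by fixing the other variables. By Lemma~\ref{nonlin}, $\psi_j:\Delta_j\to\D$ is proper and has a zero different from $0$. Thus $f\circ\pi=P\circ(\psi_1\times\dots\times\psi_m\times\mathrm{id})$, where
$$P(y,\tau')=\bigl(y_1u_1(\tau'),\dots,y_mu_m(\tau'),\tilde f(\tau')\bigr)$$
is a proper map $\D^m\times D'\to G$.

Proposition~\ref{linear} applies to $P$, and its power map does not change $y$. By Lemma~\ref{split}, $\fa(P)$ is the sum of the rotation fields of $\D^m$ and an algebra $\fa'$ of fields on $D'$. So the elements of $H$ are products of rotations of $\D^m$ and automorphisms of $E=g(D')$. Absorbing a rotation into $\varphi$, we obtain \eqref{form}.

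We record one more property. The algebra $\fa'$ consists of the $\tau'$-components of the $\Gamma$-invariant fields in $\fa(f\circ\pi)$. Therefore
\begin{equation}\label{comm}
\Phi\text{ commutes with the rotation }g(\gamma')\text{ for every }(\gamma_1,\dots,\gamma_m,\gamma')\in\Gamma.
\end{equation}

\emph{The general case.} Apply the above to $\hat f:\widehat D\to\widehat G$. By \eqref{sat}, $\pi^{-1}(D)$ is the preimage of $P^{-1}(G)$ under $\psi_1\times\dots\times\psi_m\times\mathrm{id}$. The set $P^{-1}(G)$ is invariant under rotations of each $y_j$. Fixing all variables except $\tau_j$, we get rotation-invariant open sets $O\subset\Delta_j$ and $O'\subset\D$ with $O=\psi_j^{-1}(O')$. We claim that $O=\emptyset$ or $O=\Delta_j$.

If not, the relative boundaries are non-empty and $\partial O=\psi_j^{-1}(\partial O')$. Since $\psi_j$ has a zero different from $0$, the set $\partial O$ contains a circle. On this circle $|\psi_j|$ is constant, because $\partial O'$ is nowhere dense.

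Choose a ring bounded by this circle and a boundary circle of $\Delta_j$, whose reflection in the former lies in $\Delta_j$. Take the outer ring if $\Delta_j$ is a disc, and the ring of smaller modulus otherwise. A zero of $\psi_j$ in the ring would reflect to a pole in $\Delta_j$. So $\log|\psi_j|$ is harmonic in the ring, with constant values on both boundary circles. Then $\psi_j$ is a monomial, a contradiction.

Thus $\pi^{-1}(D)=\Delta_1\times\dots\times\Delta_m\times D'$, where $D'$ now denotes a Reinhardt open subset of the previous factor. It is connected because $\log D$ is connected. The set $(P^\flat)^{-1}(G)=\D^m\times g(D')$ is invariant under $\T^n$ and under the flows of $\fa(P^\flat)$, hence under $H$. So $\Phi$ restricts to an automorphism of $g(D')$, and $\varphi^{-1}(G)=\D^m\times g(D')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Suppose that $f$ exists, and write it in the form \eqref{form}. Rescale the variables so that each disc among the $\Delta_j$ is $\D$. Elementary proper maps preserve $t$, so $t(G)-t(D)$ is the number of annuli among the $\Delta_j$.

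Let $\gamma\in\Gamma$. By \eqref{comm} and the invariance of $f\circ\pi$, the point
$$\Bigl(\frac{\psi_1(\gamma_1\tau_1)}{\psi_1(\tau_1)},\dots,\frac{\psi_m(\gamma_m\tau_m)}{\psi_m(\tau_m)},g(\gamma')\Bigr)$$
belongs, for generic $\tau$, to the finite group of rotations preserving $\varphi$. So the $j$-th ratio is independent of $\tau_j$. It is a character of the cyclic group formed by the numbers $\gamma_j$, so it equals $\gamma_j^{k_j}$ for some integer $k_j>0$.

Hence $\varphi(\tau_1^{k_1},\dots,\tau_m^{k_m},g(\tau'))$ is a $\Gamma$-invariant elementary proper map $\D^m\times D'\to G$. Absorbing the disc factors into $D'$, we get the required data. If no annuli remain, this map descends to an elementary proper map $D\to G$.

Conversely, let the data be given. Let $p$ be the order of the projection of the deck group to the $j$-th circle. On the annulus $\{\tau^p:\tau\in\Delta_j\}$ take the negative Green function $u$ with a pole of weight two at a point where the harmonic measure of the outer circle is $1/(2p)$. Its conjugate $u^*$ has period $2\pi/p$ along the outer circle and $4\pi$ about the pole.

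So $\psi_j(\tau)=\exp\bigl((u+iu^*)(\tau^p)\bigr)$ is a proper map $\Delta_j\to\D$, and $\psi_j(\omega\tau)=\omega\psi_j(\tau)$ whenever $\omega^p=1$. Compose the given elementary map with $\psi_1\times\dots\times\psi_m\times\mathrm{id}$. The result is proper and invariant under the deck group, so it descends to $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{self}]
A product with a disc clearly has such a self-map. Conversely, let $f:D\to D$ be proper with $\deg f>1$. Since $D$ is simply connected and contains $0$, the map $\pi$ is a permutation followed by dilations, and all $\Delta_j$ are discs. So we are done if $m\ge1$.

If $m=0$, then $\varphi\circ g$ is an elementary proper self-map of degree greater than one. Some iterate $\eta$ of it has the form $(c_1z_1^{k_1},\dots,c_nz_n^{k_n})$. Normalize $D$ so that $\sup_D|z_j|=1$ for all $j$. Then $|c_j|=1$, and $\eta^{-1}(D)=D$ in $\C^n$.

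Write $z=(z',z'')$, where $z'$ consists of the variables with $k_j>1$. Suppose that $z'$ lies in the unit polydisc and $(0,z'')\in D$. Then $\eta^N(z)\in D$ for large $N$, so $z\in D$. By completeness, $D$ is the product of this polydisc and the slice $D\cap\{z'=0\}$.
\end{proof}

\section{Remarks on the case $d(D)=d(G)>0$}\label{lines}

The hypothesis $d(D)=0$ cannot be dropped from Theorems~\ref{main} and~\ref{pairs}. For $1\le d<n$ put $X=\D^{n-d-1}\times\C^{d-1}$. The map $(z_1z_2,z_1+z_2,z')$ sends $\{|z_1z_2|<1\}\times X$ properly onto $\D\times\C\times X$. Both domains contain the origin, and only the second is a product of discs and planes. So there is no elementary proper map between them, and hence no factorization \eqref{form}. For $d=n$, the map $(z_1+1/z_1,z'):\C_*\times\C^{n-1}\to\C^n$ increases $t$, although there is no annulus factor.

We do not classify proper maps when $d>0$; that problem includes the description of $\aut(\C^2)$. Nor do we settle the equivalence problem for non-pseudoconvex domains with $d>0$. For pseudoconvex domains, however, the conjugacy argument of Proposition~\ref{linear} can be carried out modulo the lines.

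\begin{proof}[Proof of Theorem~\ref{equiv}]
The first statement follows from Kerner's theorem and Lemma~\ref{leaves}. Let $f:D\to G$ be a biholomorphism of pseudoconvex Reinhardt domains. Let $L,L'$ be as in that lemma, and put $V=\R^n/L$.

Call $j\in J(D)$ \emph{horizontal} if $e_j\in L$, and \emph{vertical} otherwise. Let $D^0$ be $D$ with the vertical hyperplanes $V_j$ removed. The map $\Lambda(z)=\log|z|\bmod L$ extends to a pluriharmonic map $D^0\to\Omega/L$, and it tends to infinity at $D\setminus D^0$. Define $G^0$ and $\Lambda'$ in the same way.

\emph{Step 1.} Let $K\subset\Omega/L$ be compact. We claim that on $\Lambda^{-1}(K)$ the Kobayashi--Royden metric of $D$ is at least $c|d\Lambda|$ for some $c>0$.

Let $\ell$ be bounded above on $\Omega$, and put $u=\log|z^\ell|-h(\ell)$. Let $\phi:\D\to D$ be holomorphic with $\Lambda(\phi(0))\in K$. Then $u\circ\phi\le0$ is subharmonic, and $u(\phi(0))\ge-C$ with $C$ independent of $\phi$. This function is harmonic except at the zeros of those $\phi_j$ for which $\ell_j>0$.

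At such a zero $\lambda$ it has a logarithmic pole of weight at least $\ell_j$, so $-C\le\ell_j\log|\lambda|$. Thus $u\circ\phi$ is harmonic on a disc of fixed radius, and Harnack's inequality bounds its gradient at $0$. Letting $\ell$ run through a basis of $L^\perp$ proves the claim.

\emph{Step 2.} Let $H\subset\aut(D)$ be generated by $\T^n$ and $T'=f^{-1}\T^nf$. Let $X$ be a complete holomorphic field on $D$. By Lemma~\ref{leaves}, applied to its flow, $X$ induces a holomorphic field $\bar X$ on the tube $\mathcal T=\Omega/L+iV$. By periodicity, $\bar X$ is bounded over compact subsets of $\Omega/L$.

Let $\fh$ be the real span of the fields $\bar X$, where $X$ runs through the infinitesimal generators of $\T^n$, of $T'$, and of their conjugates in $H$. The group $H$ acts linearly on $\fh$, again by Lemma~\ref{leaves}. We show that $\dim\fh<\infty$.

The Kobayashi pseudodistance of $D$ vanishes along the curves $\lambda\mapsto ze^{\lambda v}$, $v\in L_\C$. So it induces a continuous pseudodistance $\delta$ on $\mathcal T$. The local flows of the spanning fields preserve $\delta$. By the Trotter product formula, so do the local flows of all $Z\in\fh$.

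Suppose that $Z\in\fh$ vanishes at $p\in\mathcal T$ together with its first derivatives. The Kobayashi pseudodistance is the integrated form of the Kobayashi--Royden metric \cite{kob}. So by Step 1, for small $\varepsilon$ the set $\{\delta(p,\cdot)<\varepsilon\}$ lies over a compact subset of $\Omega/L$. Its component containing $p$ is therefore biholomorphic to a bounded domain, and $Z$ is complete on it. Cartan's uniqueness theorem gives $Z=0$. Thus the elements of $\fh$ are determined by their $1$-jets at $p$.

\emph{Step 3.} The images of $\T^n$ and $T'$ in $GL(\fh)$ are compact tori generating a connected Lie subgroup. Replacing $f$ by $f\circ\Phi^{-1}$ for a suitable $\Phi\in H$, we may assume that these images commute.

Let $Z=\bar X$ with $X\in\fa(f)$, and let $\theta\in\T^n$. The operator $[Z,\cdot]$ on $\fh$ commutes with $\theta_*$. So $\theta_*Z-Z$ commutes with all of $\fh$. Since $\fh$ contains the constant fields $iV$, the field $\theta_*Z-Z$ is constant. Then $\theta\mapsto\theta_*Z-Z$ is a continuous homomorphism from a compact group to a vector space, so it is zero. Hence $Z$ is constant.

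Therefore $F'$ induces a constant isomorphism $\bar A:V_\C\to(\R^n/L')_\C$. It is real, because $\re F$ is periodic. Thus $\Lambda'\circ f=\bar A\Lambda+\bar b$ on a dense open set, for some $\bar b\in\R^n/L'$. It follows that $f(D^0)=G^0$ and $\bar A(\Omega/L)+\bar b=\Omega'/L'$.

\emph{Step 4.} Let $\nu$ be the number of horizontal indices of $D$. Then $D^0$ is the product of $\C^\nu$ and a Reinhardt domain in $\C_*^{n-\nu}$ with convex logarithmic image. So $H_1(D^0,\Z)=\Z^{n-\nu}$. Hence $G$ also has $\nu$ horizontal indices, and $f$ induces a matrix $A\in GL(n-\nu,\Z)$ on first homology.

A small loop around a vertical $V_j$ has class $e_j$. So $A$ maps the vertical basis vectors of $D$ bijectively onto those of $G$. Extend $A$ to an element of $GL(n,\Z)$ by any bijection of the horizontal basis vectors. Comparing the periods of the forms $\sum\ell_i\,df_i/f_i$, $\ell\in L'^\perp$, we see that $AL=L'$ and that $A$ induces $\bar A$.

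For a lift $b\in\R^n$ of $\bar b$ we obtain $A\Omega+b=\Omega'$. Moreover, $A$ maps $\{e_j:j\in J(D)\}$ onto $\{e_i:i\in J(G)\}$. Therefore $(e^{b_1}z^{A^1},\dots,e^{b_n}z^{A^n})$ maps $D$ biholomorphically onto $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ba} D. E. Barrett, \emph{Holomorphic equivalence and proper mapping of bounded Reinhardt domains not containing the origin}, Comment. Math. Helv. 59 (1984), 550--564.
\bibitem{bell} S. R. Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer. Math. Soc. 270 (1982), 685--691.
\bibitem{ber} F. Berteloot, \emph{Holomorphic vector fields and proper holomorphic self-maps of Reinhardt domains}, Ark. Mat. 36 (1998), 241--254.
\bibitem{bp} F. Berteloot, S. Pinchuk, \emph{Proper holomorphic mappings between bounded complete Reinhardt domains in $\C^2$}, Math. Z. 219 (1995), 343--356.
\bibitem{ds} G. Dini, A. Selvaggi Primicerio, \emph{Proper holomorphic mappings between generalized pseudoellipsoids}, Ann. Mat. Pura Appl. 158 (1991), 219--229.
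\bibitem{ez} A. Edigarian, W. Zwonek, \emph{Proper holomorphic mappings in some class of unbounded domains}, Kodai Math. J. 22 (1999), 305--312.
\bibitem{ikr} A. V. Isaev, S. G. Krantz, \emph{Hyperbolic Reinhardt domains in $\C^2$ with noncompact automorphism group}, Pacific J. Math. 184 (1998), 149--160.
\bibitem{ik} A. V. Isaev, N. G. Kruzhilin, \emph{Proper holomorphic maps between Reinhardt domains in $\C^2$}, Michigan Math. J. 54 (2006); arXiv:math/0407040.
\bibitem{jp1} M. Jarnicki, P. Pflug, \emph{Extension of Holomorphic Functions}, de Gruyter, 2000.
\bibitem{jp2} M. Jarnicki, P. Pflug, \emph{First Steps in Several Complex Variables: Reinhardt Domains}, European Mathematical Society, 2008.
\bibitem{ker} H. Kerner, \emph{\"Uber die Fortsetzung holomorpher Abbildungen}, Arch. Math. 11 (1960), 44--49.
\bibitem{kob} S. Kobayashi, \emph{Hyperbolic Complex Spaces}, Springer, 1998.
\bibitem{ko1} \L. Kosi\'nski, \emph{Proper holomorphic mappings in the special class of Reinhardt domains}, Ann. Polon. Math. 92 (2007); arXiv:0709.1974.
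\bibitem{ko2} \L. Kosi\'nski, \emph{Proper holomorphic mappings between Reinhardt domains in $\C^2$}, Michigan Math. J. 58 (2009); arXiv:0805.3372.
\bibitem{kr} N. G. Kruzhilin, \emph{Holomorphic automorphisms of hyperbolic Reinhardt domains}, Math. USSR-Izv. 32 (1989), 15--38.
\bibitem{kr2} N. G. Kruzhilin, \emph{Proper holomorphic maps of bounded two-dimensional Reinhardt domains. I}, Izv. Math. 85 (2021), 388--406.
\bibitem{ls} M. Landucci, A. Spiro, \emph{Proper holomorphic maps between complete Reinhardt domains in $\C^2$}, Complex Variables Theory Appl. 29 (1996), 9--25.
\bibitem{sh1} S. Shimizu, \emph{Automorphisms of bounded Reinhardt domains}, Japan. J. Math. 15 (1989), 385--414.
\bibitem{sh2} S. Shimizu, \emph{Holomorphic equivalence problem for Reinhardt domains and the conjugacy of torus actions}, Tohoku Math. J. 68 (2016), 273--291.
\bibitem{sol} P. A. Soldatkin, \emph{Holomorphic equivalence of Reinhardt domains in $\C^2$}, Izv. Math. 66 (2002), 1271--1304.
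\bibitem{su} T. Sunada, \emph{Holomorphic equivalence problem for bounded Reinhardt domains}, Math. Ann. 235 (1978), 111--128.
\end{thebibliography}

\end{document}
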